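\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{A Tight Induced Erd\H{o}s--P\'osa Bound for Planar Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a fixed planar graph.  We show that every graph either
contains $k$ disjoint and pairwise nonadjacent models of $H$, or can be
made $H$-minor-free by deleting the closed neighborhoods of
$O(k\log k)$ vertices.  This is optimal when $H$ has a cycle; when $H$
is a forest we obtain the optimal bound $O(k)$.  The proof analyzes a
greedy algorithm with a single reduction rule.
\end{abstract}

\section{Introduction}

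Graphs are finite and simple, $n$ is the number of vertices of the graph
$G$ under discussion, and logarithms are to base two.  For
$X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$
with a neighbor in $X$, and $N[X]=X\cup N(X)$.  Two vertex sets are
\emph{anticomplete} if they are disjoint and no edge joins them.  A
\emph{model} of a graph $H$ is a set $M\subseteq V(G)$ such that $H$ is
a minor of $G[M]$.

Erd\H{o}s and P\'osa~\cite{ep} proved that a graph without $k$ disjoint
cycles has a feedback vertex set of size $O(k\log k)$.  Robertson and
Seymour~\cite{rs} extended this, with a much larger bound, from cycles
to the models of any planar graph $H$.  The right bound took three more
decades to find: Chekuri and Chuzhoy~\cite{cc} reached
$k\log^{O(1)}k$, and Cames van Batenburg, Huynh, Joret, and
Raymond~\cite{chjr} reached $O(k\log k)$.

In the \emph{induced} version of the question, the $k$ models have to be
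pairwise anticomplete, and in return one may delete closed neighborhoods
instead of single vertices.  Ahn, Gollin, Huynh, and Kwon~\cite{aghk}
showed that $O(k\log k)$ neighborhoods suffice for cycles.  Recently
Chudnovsky, Reinald, and Thomass\'e~\cite{crt} proved that for every
planar $H$, some number $f(k,H)$ of neighborhoods suffices.  To our
knowledge, the order of growth of the best such function has not been
determined for general $H$.  We determine it here.

The obvious algorithm takes a smallest model $M$, deletes $N[M]$, and
repeats.  If there are no $k$ pairwise anticomplete models, it stops
after fewer than $k$ rounds.  Its weakness is that a round costs $|M|$,
and $M$ may be huge, for example in a graph whose edges have all been
subdivided many times.  This turns out to be the only kind of trouble.
If we first shrink the large $H$-minor-free parts that have few
neighbors, then each round costs $O(\log k)$.

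\begin{theorem}\label{thm:main}
For every planar graph $H$ there is a constant $c$ such that for all
$k\ge1$, every graph $G$ has $k$ pairwise anticomplete models of $H$, or
a set $X$ of at most $ck\log k$ vertices such that $G-N[X]$ is
$H$-minor-free.  If $H$ is a forest, the bound can be replaced by $ck$.
\end{theorem}

The counting in the proof parallels Cao's analysis of a naive algorithm for
feedback vertex set~\cite{cao}.  He applies the trivial reductions,
makes a greedy choice, and justifies the choice afterwards by charging
the vertices that survive in the final forest to the vertices of a
solution.  The charging works because a forest cannot supply the degrees
that the reductions guarantee.  We do not need his branching, but we
use a similar accounting, with a graph of bounded treewidth in place of
the forest.

The tools of the proof have a history.  The parts we shrink
are known as protrusions~\cite{meta,flms}, and their relevance to
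anticomplete models was discovered in~\cite{crt}.  Alternating between
shrinking them and removing a small model is the scheme of~\cite{chjr}.
Our charging lemma adapts the protrusion decomposition of Kim et
al.~\cite{kim} and a counting argument of Gajarsk\'y et al.~\cite{gaj}.
Such arguments produce a model of $O(\log n)$ vertices.  The new step is
to show that a reduced graph either has a model of constant size or has
only $k^{O(1)}$ vertices, which turns $\log n$ into $\log k$.

One may wonder why the theorem does not follow directly from its
classical counterpart.  Bonamy et al.~\cite{bonamy} constructed sparse
graphs that have no two anticomplete cycles, but whose treewidth is
logarithmic in $n$.  Thus even in sparse graphs the number of disjoint
models is not bounded in terms of the number of anticomplete ones.  We
do use the classical theorem, but only after the reduction.

Two related questions are outside the scope of this paper.  One replaces
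minors by induced minors~\cite{cmprr}, and the other asks for models at
a larger distance from each other~\cite{djmm}.

\section{The algorithm}\label{sec:alg}

In this section $H$ is a fixed \emph{connected} planar graph on $h\ge2$
vertices, so every model contains a connected model.  All constants,
including those hidden by $O(\cdot)$, depend only on $H$.  We write
$\mu(G)$ for the maximum number of pairwise disjoint models, $\nu(G)$
for the maximum number of pairwise anticomplete models, and $\tau(G)$
for the minimum size of a set $Y$ such that $G-Y$ is $H$-minor-free.  A
\emph{solution} of $G$ is a set $X$ such that $G-N[X]$ is
$H$-minor-free.

There is a constant $t$ such that every $H$-minor-free graph has a tree
decomposition whose bags have at most $t$ vertices~\cite{rs}.  Let
$b=h+3t$.  A set $P\subseteq V(G)$ is a \emph{protrusion} if $G[P]$ is
$H$-minor-free and $|N(P)|\le b$.  Our reduction rule is the usual
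replacement of a protrusion by a smaller one that behaves in the same
way.  We give the proof because neighborhoods and nonadjacency have to
be respected.

\begin{lemma}\label{lem:reduce}
There is a constant $g\ge1$ with the following property.  If $G$ has a
protrusion of more than $g$ vertices, then there is a graph $G'$ with
fewer vertices than $G$ such that
\begin{enumerate}
\item[(i)] $\nu(G')\le\nu(G)$, and
\item[(ii)] every solution $X'$ of $G'$ can be turned into a solution
  $X$ of $G$ with $|X|\le|X'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a \emph{labeled graph}, some vertices carry distinct labels from
$\{1,\dots,b\}$.  We identify these vertices with their labels, and
induced subgraphs inherit labels.  The graph $A\oplus R$ arises from the
disjoint union of $A$ and $R$ by identifying equally labeled vertices.
Two labeled graphs $A$ and $A'$ have the same \emph{type} if they use
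the same labels and, for every $R$, the graph $A\oplus R$ has an $H$
minor if and only if $A'\oplus R$ has one.  Having an $H$ minor is
expressible in monadic second-order logic, so there are finitely many
types~\cite{courcelle}.

Call $A$ \emph{clean} if its unlabeled vertices induce an $H$-minor-free
graph.  The \emph{signature} of a clean graph $A$ with label set $B$
consists of
\begin{enumerate}
\item[(a)] the labeled graph $A[B]$;
\item[(b)] the set of all sequences
  $(\operatorname{type}A[S_1],\dots,\operatorname{type}A[S_j])$, where
  $j\le b$ and $S_1,\dots,S_j\subseteq V(A)$ are pairwise anticomplete;
\item[(c)] the set of all tuples
  $(|S|,\,S\cap B,\,D,\,\operatorname{type}(A-(N_A[S]\cup D)))$, where
  $S\subseteq V(A)$, $|S|\le2b$, and $D\subseteq B$.
\end{enumerate}
There are finitely many signatures.  Fix a clean representative of each,
and let $g\ge1$ bound the number of vertices of all representatives.

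Given a protrusion $P$ with $|P|>g$, label the set $B=N(P)$, and write
$G=A\oplus R$ with $A=G[P\cup B]$ and $R=G-P$.  Let $A'$ be the
representative of the signature of $A$, let $P'=V(A')\setminus B$, and
put $G'=A'\oplus R$.  Then $G'$ is smaller than $G$.  By (a), both $A'$
and $R$ are induced subgraphs of $G'$.

For (i), take pairwise anticomplete connected models in $G'$.  As $A'$
is clean, a model that meets $V(A')$ must meet $B$.  Let
$M_1,\dots,M_j$ be these models, so $j\le b$.  By (b) there are pairwise
anticomplete sets $S_1,\dots,S_j\subseteq V(A)$ such that $A[S_i]$ has
the same type as $A'[M_i\cap V(A')]$.  In particular,
$S_i\cap B=M_i\cap B$.  Replace each $M_i$ by $S_i\cup(M_i\setminus
P')$, which is a model in $G$ by the definition of types, and keep the
other models.  The resulting sets are pairwise anticomplete in $A$, and
their intersections with $V(R)$ have not changed.  Every edge of $G$
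lies in $A$ or in $R$, so they are pairwise anticomplete in $G$.

For (ii), suppose first that $|X'\cap P'|>|B|$, and replace $X'\cap P'$
by $B$.  What is left after deleting the closed neighborhood is then the
disjoint union of a subgraph of $G'[P']$ and a subgraph of the old
$G'-N[X']$.  Since $H$ is connected, the new set is again a solution.
So we may assume that $S'=X'\cap V(A')$ has at most $2b$ vertices.  Let
$D=B\cap N(X'\setminus S')$.  By (c) there is a set $S\subseteq V(A)$
with $|S|=|S'|$ and $S\cap B=S'\cap B$ such that
\[
  A_0=A-(N_A[S]\cup D)\quad\text{and}\quad A'_0=A'-(N_{A'}[S']\cup D)
\]
have the same type.  Put $X=S\cup(X'\setminus S')$.  The sets $X$ and
$X'$ agree on $V(R)$, and $A_0$ and $A_0'$ retain the same labels.
Hence $G-N[X]=A_0\oplus R_0$ and $G'-N[X']=A'_0\oplus R_0$ for the same
induced subgraph $R_0$ of $R$.  It follows that $X$ is a solution.
\end{proof}

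A graph is \emph{reduced} if it has no protrusion of more than $g$
vertices.  The algorithm is given in Figure~\ref{fig:alg}.  Step~1 is
the reduction, and steps~2 and~3 make the greedy choice.  It does not
need to know $k$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.9\textwidth}\small
{\bf Algorithm greedy-cover}($G$)\\
{\sc Input}: a graph $G$.\\
{\sc Output}: a set $X$ such that $G-N[X]$ is $H$-minor-free.
\begin{tabbing}
AAA\=AAA\=\kill
0.\> {\bf if} $G$ is $H$-minor-free {\bf then return} $\emptyset$;\\
1.\> {\bf if} $G$ has a protrusion of more than $g$ vertices {\bf then}\\
\>\> build the graph $G'$ of Lemma~\ref{lem:reduce};\\
\>\> $X'\leftarrow$ {\bf greedy-cover}($G'$);\\
\>\> {\bf return} the solution of $G$ obtained from $X'$;\\
2.\> pick a model $M$ with the fewest vertices;\\
3.\> {\bf return} $M\cup{}${\bf greedy-cover}($G-N[M]$).
\end{tabbing}
\end{minipage}}
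\caption{Reduce, and then delete the neighborhood of a smallest model.}
\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:correct}
Algorithm \texttt{greedy-cover} returns a solution of $G$.
\end{lemma}
\begin{proof}
Every recursive call is on a smaller graph, so we may use induction.
Step~0 is clear, and step~1 is Lemma~\ref{lem:reduce}(ii).  In step~3,
if $X'$ is a solution of $G'=G-N[M]$, then $G-N_G[M\cup X']$ is the
graph $G'-N_{G'}[X']$, which is $H$-minor-free.
\end{proof}

It remains to bound the size of the model picked in step~2.  To see what
is needed, consider cycles first.  Suppose that $G$ has minimum degree
at least three and that $G-Y$ is a forest.  A forest has fewer edges
than vertices, so
\[
  n-|Y|\;\le\;\sum_{v\notin Y}(\deg v-2)\;\le\;\sum_{y\in Y}\deg y .
\]
In words, $Y$ pays for every vertex of the forest.  Cao~\cite{cao} uses
his greedy order to cancel the degrees on the right-hand side.  We also
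have to get rid of them, since a vertex of $Y$ may have enormous degree.
We therefore charge pieces of $G-Y$ to small \emph{subsets} of $Y$, and
then charge each subset to one of its vertices, chosen by a greedy
degree order.  The price per vertex will be a power of the following
density.  Let $s=(2t+h)g$.

\begin{definition}
Take pairwise disjoint vertex sets of $G$, each inducing a connected
graph of radius at most $s$.  The graph that has these sets as vertices,
two of them being adjacent if and only if an edge of $G$ joins them, is
a \emph{contraction} of $G$.  The \emph{density} $d$ of $G$ is the
largest minimum degree of a contraction of $G$.
\end{definition}

The graph $G$ is one of its own contractions, and so is every induced
subgraph of a contraction.  Therefore, if we repeatedly remove a vertex
of smallest degree from a contraction, we obtain an order in which every
vertex has at most $d$ later neighbors.  In particular, $G$ has at most
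$dn$ edges.

\begin{proposition}\label{prop:lift}
Let $\Gamma$ be a contraction of $G$.  Then $\nu(\Gamma)\le\nu(G)$.  If
$\Gamma$ has a model of $\sigma$ vertices, then $G$ has a model of at
most $(2s+2)(\sigma+h^2)$ vertices.
\end{proposition}
\begin{proof}
A contraction keeps all adjacencies between its sets, so anticomplete
models in $\Gamma$ expand to anticomplete models in $G$.  A model of
$\sigma$ vertices contains a connected subgraph $\Gamma_0$ with an $H$
minor and at most $\sigma+h^2$ edges: take a spanning tree of each
branch set and one edge for each edge of $H$.  For each edge of
$\Gamma_0$, join the centers of its two sets by a path of at most $2s+2$
vertices that runs first in one set and then in the other.  The union of
these paths has $\Gamma_0$ as a minor.
\end{proof}

Since $H$ is a minor of $K_{h,h}$, a contraction with a $K_{h,h}$
subgraph gives $G$ a model of constant size, and then step~2 is cheap.
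We call $G$ \emph{thin} if none of its contractions has a $K_{h,h}$
subgraph.  The next lemma counts the subsets that can receive a charge.

\begin{lemma}\label{lem:subsets}
Let $W\subseteq V(G)$ be nonempty, and let $\mathcal Q$ be a family of
pairwise disjoint connected subsets of $V(G)\setminus W$, each of at
most $s$ vertices.  For each $Q\in\mathcal Q$, choose a set
$N_Q\subseteq N(Q)\cap W$ of at most $b$ vertices.  Then there are at
most $2(d+1)^b|W|$ distinct sets $N_Q$.
\end{lemma}
\begin{proof}
Start with the edgeless graph $\Gamma$ on $W$, and consider the members
$Q$ of $\mathcal Q$ one by one.  If $N_Q$ has two vertices $u$ and $v$
that are not yet adjacent in $\Gamma$, add the edge $uv$ and assign $Q$
to $u$.  A vertex together with the sets assigned to it induces a graph
of radius at most $s$.  Thus $\Gamma$ is a subgraph of a contraction,
and $W$ has an order in which every vertex has at most $d$ later
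neighbors in $\Gamma$.

At most $|E(\Gamma)|\le d|W|$ members of $\mathcal Q$ are assigned.  For
every other member $Q$, the set $N_Q$ is empty or a clique of $\Gamma$.
Charge each nonempty clique of at most $b$ vertices to its first vertex.
A vertex is charged at most $(d+1)^{b-1}$ times.  The total is at most
$d|W|+1+(d+1)^{b-1}|W|\le2(d+1)^b|W|$.
\end{proof}

We can now make $Y$ pay for the whole graph.  This is where the
reduction is used.

\begin{lemma}\label{lem:charge}
There is a constant $c_1$ such that every reduced thin graph $G$ with a
model satisfies $n\le c_1(d+1)^{2b}\,\tau(G)$.
\end{lemma}
\begin{proof}
Let $Y$ be a set of $\tau(G)\ge1$ vertices such that $G-Y$ is
$H$-minor-free.  Fix a rooted tree decomposition $(T,\beta)$ of $G-Y$
with bags of at most $t$ vertices.  A connected subset of $V(G)\setminus
Y$ is \emph{rich} if it has at least $h$ neighbors in $Y$, and it is
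\emph{small} if it has at most $s$ vertices.

\emph{Hitting the small rich sets.}  The nodes whose bags meet a given
connected set form a subtree of $T$.  For any family of subtrees of a
tree, the maximum number of disjoint members equals the minimum number
of nodes meeting all members.  Hence, for some $r\ge0$, there are $r$
pairwise disjoint small rich sets, and $r$ nodes whose bags together
meet every small rich set.  For each of these $r$ sets $Q$, let $N_Q$
consist of $h$ of its neighbors in $Y$.  Since $G$ is thin, fewer than
$h$ of them have the same $N_Q$.  Lemma~\ref{lem:subsets} with $W=Y$
gives
\begin{equation}\label{eq:rich}
  r\le2h(d+1)^b|Y|.
\end{equation}
Close the set of $r$ nodes under taking lowest common ancestors.  The
resulting set $L$ has at most $2r$ nodes, and each component of $T-L$ is
adjacent to at most two nodes of $L$.  Let $Z$ be the union of the bags
of $L$, so $|Z|\le2tr$.  If $K$ is the vertex set of a component of
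$G-(Y\cup Z)$, then the nodes whose bags meet $K$ lie in one component
of $T-L$.  Therefore $K$ has at most $2t$ neighbors in $Z$.

\emph{No such $K$ is rich.}  Suppose that $K$ is rich.  For a node $x$,
let $V_x$ be the union of the bags of $x$ and its descendants.  Choose
$x$ as far from the root as possible such that $G[K\cap V_x]$ has a rich
component, with vertex set $C$.  Such a node exists because the root
qualifies.  Call the components of $G[C\setminus\beta(x)]$
\emph{pieces}.  A piece lies in $V_{x'}$ for a child $x'$ of $x$, so it
has fewer than $h$ neighbors in $Y$ by the choice of $x$.  It has at
most $2t$ neighbors in $Z$, and all its other neighbors lie in
$C\cap\beta(x)$.  Hence every piece is a protrusion, and has at most $g$
vertices.

As $C$ is rich and no piece is, $C\cap\beta(x)$ is nonempty.  The set
$C$ is connected and the pieces are pairwise anticomplete, so
$C\cap\beta(x)$ can be made connected by adding at most $t-1$ pieces.
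Adding at most $h$ further pieces makes it rich.  The result has at most
$t+(t-1+h)g\le s$ vertices.  It is a small rich set disjoint from $Z$,
which is a contradiction.

\emph{Counting.}  Let $W=Y\cup Z$.  By \eqref{eq:rich} we have
$|W|\le(1+4th)(d+1)^b|Y|$.  Every component of $G-W$ has fewer than
$h+2t\le b$ neighbors.  So the union of all components with a given
neighborhood is a protrusion, and has at most $g\le s$ vertices.  By
Lemma~\ref{lem:subsets}, at most $2(d+1)^b|W|$ neighborhoods occur.
Therefore
\[
  n\;\le\;|W|+2g(d+1)^b|W|\;\le\;(1+2g)(1+4th)(d+1)^{2b}|Y|.\qedhere
\]
\end{proof}

So far we have not used the lack of anticomplete models.  It enters
twice, first to bound $d$ and then to bound $\mu(G)$.  We need three
published results.

\begin{theorem}[Du, Gir\~ao, Hunter, McCarty, and Scott~\cite{du}]
\label{thm:du}
There is an absolute constant $C$ such that for all $p,q\ge2$, every
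graph of average degree at least $q^{Cp^3}$ contains $K_{p,p}$ as a
subgraph or a subdivision of $K_q$ as an induced subgraph.
\end{theorem}

\begin{theorem}[Cames van Batenburg, Huynh, Joret, and
Raymond~\cite{chjr}]\label{thm:ep}
There is a constant $c_0$ such that
$\tau(G)\le c_0\,\mu(G)\log(\mu(G)+1)$ for every graph $G$.
\end{theorem}

\begin{theorem}[Fiorini, Joret, Theis, and Wood~\cite{fjtw}]
\label{thm:dense}
Every graph with $N$ vertices and average degree at least $2^h$ has a
model of $K_h$ with $O(\log N)$ vertices.
\end{theorem}

\begin{lemma}\label{lem:size}
There is a constant $c_2$ such that every reduced thin graph $G$ with
$\nu(G)=k\ge1$ has at most $(k+1)^{c_2}$ vertices.
\end{lemma}
\begin{proof}
Let $q=(h(k+1))^{2h}$.  We first show that
\begin{equation}\label{eq:d}
  d<q^{Ch^3}.
\end{equation}
Otherwise, as $G$ is thin, Theorem~\ref{thm:du} gives a contraction
$\Gamma$ with an induced subdivision of $K_q$.  Its $q$ branch vertices
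contain no clique of size $2h$, again because $G$ is thin.  By Ramsey's
theorem they contain an independent set of size $h(k+1)$.  Split this
set into $k+1$ groups of $h$ vertices.  Each group, together with the
paths of the subdivision that join its members, is a model of $K_h$ and
hence of $H$.  The subdivision is induced and the chosen branch vertices
are independent, so these $k+1$ models are pairwise anticomplete in
$\Gamma$.  This contradicts Proposition~\ref{prop:lift}.

Next take $\mu=\mu(G)$ disjoint models, and form the graph on them in
which two models are adjacent when an edge of $G$ joins them.  It has no
independent set of size $k+1$, so by Tur\'an's theorem it has at least
$\mu(\mu-k)/(2k)$ edges.  Distinct edges of this graph come from
distinct edges of $G$, and $G$ has at most $dn$ edges.  Since $d\ge1$,
\[
  \mu\;\le\;k+\sqrt{2kdn}\;\le\;3k\sqrt{dn}.
\]
Thus $\mu$ is at most about $\sqrt n$, whereas Lemma~\ref{lem:charge}
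says that $\tau(G)$ is nearly linear in $n$.  Combining the two bounds
with Theorem~\ref{thm:ep}, we get
\begin{align*}
  n&\le c_1(d+1)^{2b}\,\tau(G)\\
   &\le c_0c_1(d+1)^{2b}\,\mu\log(n+1)\\
   &\le 3c_0c_1k(d+1)^{2b+1}\sqrt n\,\log(n+1).
\end{align*}
As $\log(n+1)\le3n^{1/4}$, it follows that
$n^{1/4}\le9c_0c_1k(d+1)^{2b+1}$.  By \eqref{eq:d}, the right-hand side
is at most a constant power of $k+1$.
\end{proof}

\begin{lemma}\label{lem:small}
There is a constant $c_3$ such that every reduced graph $G$ with
$\nu(G)=k\ge1$ has a model of at most $c_3\log(k+1)$ vertices.
\end{lemma}
\begin{proof}
If $G$ is not thin, then it has a model of constant size by
Proposition~\ref{prop:lift}.  So let $G$ be thin.  By
Lemma~\ref{lem:size}, it suffices to find a model of $O(\log n)$
vertices.

If $d\ge2^h$, apply Theorem~\ref{thm:dense} to a contraction of minimum
degree $d$, and lift the model by Proposition~\ref{prop:lift}.  If
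$d<2^h$, then Lemma~\ref{lem:charge} and Theorem~\ref{thm:ep} give
$n=O(\tau(G))=O(\mu(G)\log n)$.  The smallest of $\mu(G)$ disjoint
models has at most $n/\mu(G)=O(\log n)$ vertices.
\end{proof}

\begin{theorem}\label{thm:connected}
Algorithm \texttt{greedy-cover} returns a solution of size at most
$c_3\,\nu(G)\log(\nu(G)+1)$.  For fixed $H$, it can be implemented in
polynomial time.
\end{theorem}
\begin{proof}
We prove the bound by induction on $n$.  Let $k=\nu(G)$.  Step~0 is
clear, and step~1 follows from Lemma~\ref{lem:reduce}.  If step~2 is
reached, then $G$ is reduced and $k\ge1$, so $|M|\le c_3\log(k+1)$ by
Lemma~\ref{lem:small}.  Every model in $G-N[M]$ is anticomplete to $M$,
and hence $\nu(G-N[M])\le k-1$.  The set returned has at most
$c_3\log(k+1)+c_3(k-1)\log k\le c_3k\log(k+1)$ vertices.

For the running time, there are at most $n$ recursive calls, and testing
for an $H$ minor takes polynomial time~\cite{rs13}.  To find a large
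protrusion, try every set $B$ of at most $b$ vertices and take the union
of the $H$-minor-free components of $G-B$.  Each of the finitely many
types is determined by finitely many tests of the form ``$A\oplus R$ has
an $H$ minor'' with $R$ fixed, so it is definable in monadic
second-order logic.  The graph $A$ in Lemma~\ref{lem:reduce} has
treewidth less than $t+b$, so Courcelle's theorem~\cite{courcelle}
computes its signature.  The table of representatives depends only on
$H$, and the set $S$ in part (ii) is found by trying all sets of at most
$2b$ vertices.

Finally, a minimal subgraph with an $H$ minor is a subdivision of one of
finitely many graphs.  So there are $\ell^{O(1)}$ such subgraphs on
$\ell$ vertices up to isomorphism, all of bounded treewidth, and color
coding~\cite{ayz} finds any one of them in $2^{O(\ell)}n^{O(1)}$ time.
By Lemma~\ref{lem:small}, step~2 only has to try $\ell=O(\log n)$.
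\end{proof}

\section{An improved bound for forests, and other families}

When $H$ is a tree, the logarithm disappears from both cases of
Lemma~\ref{lem:small}.  The classical bound is then linear.

\begin{theorem}[Fiorini, Joret, and Wood~\cite{fjw}]\label{thm:fjw}
If $H$ is a tree, then $\tau(G)=O(\mu(G))$ for every graph $G$.
\end{theorem}

\begin{lemma}\label{lem:tree}
If $H$ is a tree on $h\ge2$ vertices, then \texttt{greedy-cover} returns
a solution of size $O(\nu(G))$.
\end{lemma}
\begin{proof}
By the induction in Theorem~\ref{thm:connected}, it suffices to find a
model of constant size in a reduced graph $G$ that has a model.  If
$d\ge h$, then some contraction contains $H$ as a subgraph, and
Proposition~\ref{prop:lift} applies.  If $d<h$, then $G$ is thin,
because $K_{h,h}$ has minimum degree $h$.  Lemma~\ref{lem:charge} and
Theorem~\ref{thm:fjw} now give $n=O(\mu(G))$, so one of $\mu(G)$
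disjoint models has constant size.
\end{proof}

To drop the assumption that $H$ is connected, we finish the job in a
graph of bounded treewidth, where deleting single vertices is enough.

\begin{proposition}\label{prop:tw}
Let $G$ have a tree decomposition with bags of at most $t$ vertices, and
let $\mathcal S$ be a family of nonempty vertex sets, each inducing at
most $p$ components.  Then $\mathcal S$ has $k$ pairwise anticomplete
members, or some set of at most $2p^2t(k-1)$ vertices meets every
member.
\end{proposition}
\begin{proof}
For $S\in\mathcal S$, the nodes whose bags meet $S$ induce a subgraph of
the tree with at most $p$ components.  If two such subgraphs are
disjoint, then the two sets are anticomplete, since every vertex and
every edge lies in a bag.  Alon~\cite{alon} proved that a family of
subgraphs of a tree, each with at most $p$ components and with no $k$
pairwise disjoint members, can be hit by $2p^2(k-1)$ nodes.  Take the
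union of their bags.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is trivial, so let $k\ge2$ and suppose that $G$ has no
$k$ pairwise anticomplete models of $H$.  Let $H^+$ be a connected
planar graph on at least two vertices that contains $H$, chosen to be a
tree if $H$ is a forest.  Then $G$ has no $k$ pairwise anticomplete
models of $H^+$.  Theorem~\ref{thm:connected} gives a set $X_1$ of
$O(k\log k)$ vertices such that $G_1=G-N[X_1]$ is $H^+$-minor-free.  If
$H$ is a forest, then $|X_1|=O(k)$ by Lemma~\ref{lem:tree}.

The graph $G_1$ has bounded treewidth, and every model of $H$ contains
one that induces at most $|V(H)|$ components.  By
Proposition~\ref{prop:tw}, a set $X_2$ of $O(k)$ vertices meets all
models of $H$ in $G_1$.  Take $X=X_1\cup X_2$.
\end{proof}

This proof uses very little about the objects being packed.

\begin{theorem}\label{thm:family}
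Let $p,w\ge2$, and let $\mathcal F$ be a family of nonempty graphs, each
with at most $p$ components, such that every graph of treewidth at least
$w$ has a subgraph in $\mathcal F$.  Then every graph $G$ has $k$
pairwise anticomplete subgraphs in $\mathcal F$, or a set $X$ of
$O_{p,w}(k\log k)$ vertices such that $G-N[X]$ has no subgraph in
$\mathcal F$.
\end{theorem}
\begin{proof}
Let $H^+$ be the $w\times w$ grid.  Every model of $H^+$ induces a graph
of treewidth at least $w$, and so contains a member of $\mathcal F$.
Argue as above, applying Proposition~\ref{prop:tw} to the vertex sets of
the subgraphs of $G_1$ that belong to $\mathcal F$.
\end{proof}

For example, Theorem~\ref{thm:family} applies to even cycles, and more
generally to cycles whose length is divisible by a fixed
integer~\cite{thomassen}.

Neither bound in Theorem~\ref{thm:main} can be improved beyond the
constant.  The disjoint union of $k-1$ copies of $H$ has no $k$ disjoint
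models and needs $k-1$ neighborhoods, which settles forests.  If $H$ has
a cycle, we use the example from the classical setting.  There are
arbitrarily large cubic expanders of girth
$\Omega(\log n)$~\cite{morgenstern}, and expanders have treewidth
$\Omega(n)$.  Every model in such a graph contains a cycle, so the graph
has no $k$ disjoint models for some $k=O(n/\log n)$.  A closed
neighborhood has four vertices, and an $H$-minor-free graph has bounded
treewidth, so $\Omega(n)=\Omega(k\log k)$ neighborhoods are needed.  What
we leave open is the dependence on $H$: our constant $c$ comes from
counting signatures and is enormous.

\end{document}
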